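\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath,enumerate}

\title{Norm-Euclidean Ideal Classes of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}

\begin{document}
\maketitle

\begin{abstract}
A ring of $S$-integers with a norm-Euclidean ideal class has cyclic class group. We show that every finite cyclic group arises in this way from a number field. The proof combines a necessary and sufficient condition for a field to have such a ring with a construction by the large sieve. Using the Riemann hypothesis for Hecke $L$-functions, we also show that every order occurs already for quartic fields.
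\end{abstract}

\section{Introduction}

A ring $R$ of $S$-integers in a global field $K$ is norm-Euclidean if every element of $K$ differs from some element of $R$ by an element of norm less than $1$. Lenstra replaced $R$ in this condition by an ideal $C$, and $1$ by the norm of $C$. The resulting property depends only on the class of $C$, and it restricts the class group.

\begin{theorem}[Lenstra 1979, \cite{Lenstra}]\label{lenstra}
A norm-Euclidean ideal class of $R$ generates the class group of $R$.
\end{theorem}

Which cyclic groups occur? For function fields, Lenstra's examples of genus zero give all of them. For number fields, O'Meara \cite{OMeara} showed that every field has a norm-Euclidean ring of $S$-integers, but such a ring has trivial class group. The non-principal examples of Lenstra \cite{Lenstra} and van der Linden \cite{vdL}, and those that Lezowski \cite{Lezowski} found by computer, have small class numbers. We know of no earlier result showing that the class number is unbounded. The existence theorems of Lenstra \cite{Lenstra} and Graves \cite{Graves} for Euclidean ideal classes do not decide this, because they allow functions other than the norm. Our first result answers the question.

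\begin{theorem}\label{main}
Let $h\ge2$. There are infinitely many number fields $K$ of degree $h$ such that, for some positive integer $m$, the ring $\OO_K[1/m]$ has class number $h$ and has a norm-Euclidean ideal class.
\end{theorem}

The degree need not grow with $h$. In a quadratic field the order of a norm-Euclidean class is at most $2$ (Corollary \ref{quadratic}), but there is no restriction in any larger even degree.

\begin{theorem}\label{quartic}
Let $h\ge2$, and let $n\ge4$ be even. There are infinitely many number fields $K$ of degree $n$ such that, for some positive integer $m$, the ring $\OO_K[1/m]$ has class number $h$ and has a norm-Euclidean ideal class.
\end{theorem}

The proof of Theorem \ref{quartic} uses the Riemann hypothesis for Hecke $L$-functions, which we quote from a recent preprint (Theorem \ref{ERH}). Theorem \ref{main} does not depend on it. Both proofs invert primes in an essential way, and we do not settle the corresponding question for the rings $\OO_K$ themselves.

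\section{Norm-Euclidean Ideals}

\textbf{Notation:} A number field $K$ has ring of integers $\OO_K$, class group $\Cl_K$ and discriminant $d_K$. Ideals are non-zero, and are integral unless called fractional. If $S$ is a finite set of prime ideals, then $\OO_S$ is the ring of elements of $K$ that are integral outside $S$. For a fractional ideal $\fa$ we put
$$\Nm_S(\fa):=\prod_{\p\notin S}\Nm(\p)^{v_\p(\fa)}.$$
We also put $\Nm_S(x):=\Nm_S(x\OO_K)$ and $\Nm_S(0):=0$. The class group of $\OO_S$ is the quotient of $\Cl_K$ by the classes of the primes in $S$.

\begin{defi}[\cite{Lenstra}]
Let $C$ be an ideal of $\OO_K$. The class of $C\OO_S$ is \textbf{norm-Euclidean} if for every $x\in K$ there is some $y\in C\OO_S$ with
\begin{equation}\label{euclid}
\Nm_S(x-y)<\Nm_S(C).
\end{equation}
\end{defi}

To keep the class group from collapsing, we fix a cyclic quotient of $\Cl_K$ and invert only primes that vanish in it.

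\begin{defi}
Let $h\ge2$. A \textbf{grading of order $h$} on $K$ is a surjective homomorphism $\chi:\Cl_K\to\Z/h\Z$, which we regard as a function on fractional ideals. A prime $\p$ is \textbf{neutral} if $\chi(\p)=0$. A set $\Sigma$ of neutral primes is \textbf{ample} if it contains all but finitely many of the neutral primes of degree one.
\end{defi}

\begin{defi}
The grading $\chi$ is \textbf{descending outside $\Sigma$} if, for every ideal $I\ne\OO_K$ with no prime factor in $\Sigma$, there is an ideal $J$ such that
$$I+J=\OO_K,\qquad \chi(J)=\chi(I)-1,\qquad \Nm(J)<\Nm(I).$$
\end{defi}

\subsection{A Test for Descent}

The next lemma divides the ideals $I$ into small, intermediate and large ones. It will be used in both of our constructions.

\begin{lemm}\label{ladder}
Let $\chi$ be a grading of order $h$, let $\Sigma$ be ample, and suppose that every prime outside $\Sigma$ has norm greater than $P\ge1$. Suppose that for each $k=1,\dots,h-1$ there are distinct primes $\p_{k,1},\dots,\p_{k,r}$ with $\chi(\p_{k,j})=k$ such that:
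\begin{enumerate}[\rm(i)]
\item $\Nm(\p_{k,1})\le P^2$, and every prime $\p\notin\Sigma$ with $\chi(\p)=k+1$ has norm greater than $\Nm(\p_{k,1})$;
\item $\Nm(\p_{k,j})\le P\,\Nm(\p_{k,j-1})$ for $2\le j\le r$;
\item every ideal $I$ that is divisible by $\p_{k,1}\cdots\p_{k,r}$ and has no prime factor in $\Sigma$ is coprime to some ideal $J$ with $\chi(J)=k$ and $\Nm(J)<\Nm(I)$.
\end{enumerate}
Then $\chi$ is descending outside $\Sigma$.
\end{lemm}

\begin{proof}
Let $I\ne\OO_K$ have no prime factor in $\Sigma$. If $\chi(I)=1$, take $J=\OO_K$. Otherwise $\chi(I)=k+1$ for some $k$ with $1\le k\le h-1$. If every $\p_{k,j}$ divides $I$, then (iii) supplies $J$. If not, let $j$ be the least index with $\p_{k,j}\nmid I$ and take $J=\p_{k,j}$. Only the inequality of norms needs to be checked.

Suppose that $j=1$. If $I$ is prime, the inequality is part of (i). If $I$ is not prime, then $\Nm(I)>P^2\ge\Nm(J)$.

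Suppose that $j>1$. Then $\p_{k,j-1}$ divides $I$, and it does so properly because $\chi(I)\ne k$. Hence $\Nm(I)>P\,\Nm(\p_{k,j-1})\ge\Nm(J)$.
\end{proof}

\section{Localization Results}

Descent involves neither units nor congruences. It nevertheless determines whether (\ref{euclid}) can be achieved by inverting neutral primes.

\begin{theorem}[\textbf{The Localization Criterion}]\label{criterion}
Let $\chi$ be a grading of order $h$ on $K$, let $\Sigma$ be ample, and let $C$ be an ideal with $\chi(C)=1$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item The grading $\chi$ is descending outside $\Sigma$.
\item There is a finite set $S_0\subset\Sigma$ such that, for every finite $S$ with $S_0\subset S\subset\Sigma$, the ring $\OO_S$ has class number $h$ and the class of $C\OO_S$ is norm-Euclidean.
\item The class of $C\OO_S$ is norm-Euclidean for some finite $S\subset\Sigma$.
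\end{enumerate}
\end{theorem}

The criterion covers every non-principal norm-Euclidean class. Indeed, by Theorem \ref{lenstra} such a class identifies the class group of $\OO_S$ with some $\Z/h\Z$. This defines a grading with $\chi(C)=1$, and we can take $\Sigma$ to be the set of all neutral primes.

\begin{coro}\label{quadratic}
Suppose that $\OO_S$ has a norm-Euclidean class of order $h\ge2$, with associated grading $\chi$. Let $\nu(k)$ be the least norm of an ideal $I$ with $\chi(I)=k$. Then
$$\nu(0)<\nu(1)<\dots<\nu(h-1).$$
If $K$ is quadratic, then $h=2$ (compare \cite{Lenstra,vdL}).
\end{coro}

\begin{proof}
For $1\le k\le h-1$, an ideal that attains $\nu(k)$ has no neutral prime factor, so descent gives $\nu(k-1)<\nu(k)$. In a quadratic field, conjugation preserves norms and inverts ideal classes. Thus $\nu(1)=\nu(h-1)$, and $h=2$.
\end{proof}

We first treat one element $x$ at a time. The case $J=\OO_K$ of the following lemma is the form of Dirichlet's theorem for ideal classes given by Graves \cite{Graves}, and we follow her proof.

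\begin{lemm}\label{dirichlet}
Let $C$ be an ideal, let $x\in K\setminus C$, and define the ideal $M$ by $x\OO_K+C=M^{-1}C$. If $J$ is an ideal coprime to $M$, then there are infinitely many primes $\q$ of degree one such that
$$(x-y)\OO_K=\q JM^{-1}C\quad\text{for some }y\in C.$$
\end{lemm}

\begin{proof}
The ideal $\fa=xMC^{-1}$ is integral and coprime to $M$. The ray class of $\fa J^{-1}$ modulo $M$ contains infinitely many primes $\q$ of degree one. For each of them we have $\q J=\beta\fa$, where $v_\p(\beta-1)\ge v_\p(M)$ for all $\p\mid M$. Put $y=x-\beta x$, so that $(x-y)\OO_K=\q JM^{-1}C$.

Both $x$ and $\beta x$ lie in $M^{-1}C$, so $v_\p(y)\ge v_\p(C)$ for $\p\nmid M$. For $\p\mid M$ we have $v_\p(y)\ge v_\p(x)+v_\p(M)=v_\p(C)$. Hence $y\in C$.
\end{proof}

\begin{lemm}\label{onepoint}
In the setting of Theorem \ref{criterion}, assume {\rm(a)}. For every $x\in K\setminus C$ there is a finite set $S(x)\subset\Sigma$ such that {\rm(\ref{euclid})} has a solution $y\in C\OO_S$ whenever $S$ is finite and $S(x)\subset S\subset\Sigma$.
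\end{lemm}

\begin{proof}
Define $M$ as in Lemma \ref{dirichlet}. Write $M=IM_0$, where $M_0$ is a product of primes in $\Sigma$ and $I$ has no prime factor in $\Sigma$. We put the prime factors of $M_0$ into $S(x)$. If $I=\OO_K$, then $x\in C\OO_S$ and we take $y=x$.

Otherwise, descent gives an ideal $J$ for $I$. After deleting its prime factors in $\Sigma$, we may assume that it has none. Then $J$ is coprime to $M$. Every prime $\q$ given by Lemma \ref{dirichlet} satisfies
$$\chi(\q)=\chi(M)-\chi(J)-\chi(C)=0.$$
As $\Sigma$ is ample, one of these primes lies in $\Sigma$, and we add it to $S(x)$. For the corresponding $y$,
$$\Nm_S(x-y)=\frac{\Nm(J)}{\Nm(I)}\,\Nm_S(C)<\Nm_S(C).$$
\end{proof}

To complete the proof of Theorem \ref{criterion}, we must show that finitely many of the sets $S(x)$ suffice.

\section{Berend's Theorem}

The following theorem was applied to Euclidean minima by Cerri \cite{Cerri}. McGown \cite{McGown} extended that approach to ideal classes of $S$-integers, and our use of the theorem is modeled on theirs.

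\begin{theorem}[\textbf{Berend}, \cite{Berend}]\label{berend}
Let $\Gamma$ be a commutative semigroup of endomorphisms of a torus $\T=\R^n/\Z^n$. Suppose that
\begin{enumerate}[\rm(i)]
\item for some $\gamma\in\Gamma$, the characteristic polynomial of $\gamma^j$ is irreducible over $\Q$ for all $j\ge1$;
\item on each common complex eigenvector of $\Gamma$, some element of $\Gamma$ has an eigenvalue of modulus greater than $1$;
\item $\Gamma$ contains two multiplicatively independent elements.
\end{enumerate}
Then every closed set $B\subsetneq\T$ with $\Gamma B\subset B$ is finite.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{criterion}]
Clearly (b) implies (c).

Assume (c), and let $I\ne\OO_K$ have no prime factor in $\Sigma$. Choose $x\in I^{-1}C$ with $v_\p(x)=v_\p(I^{-1}C)$ for all $\p\mid I$, and let $y\in C\OO_S$ satisfy (\ref{euclid}). The fractional ideal $(x-y)IC^{-1}$ has valuation $0$ at the primes dividing $I$ and is integral outside $S$. Let $J$ be its part outside $S$. Then $J$ is coprime to $I$, and $\chi(J)=\chi(I)-1$ because the primes of $S$ are neutral. Finally, (\ref{euclid}) says that $\Nm(J)<\Nm(I)$. This proves (a).

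Assume (a). Since $h\ge2$, we have $K\ne\Q$. Infinitely many rational primes $p$ split completely in the Hilbert class field of $K$. The primes of $K$ above such a $p$ are principal and of degree one, so we can choose $p$ for which they all lie in $\Sigma$. Let $\pi$ generate one of them. The semigroup
$$\Gamma=\{\pi^ip^j: i,j\ge0\}$$
acts by multiplication on the torus $\T=(K\otimes\R)/C$.

If $\pi^j$, with $j\ge1$, lay in a proper subfield $K'$, it would be divisible by $[K:K']>1$ distinct primes of $K$. So $\pi^j$ generates $K$, which gives condition (i) of Theorem \ref{berend}. The element $p$ gives (ii), and the pair $\pi,p$ gives (iii).

Let $U\subset\T$ be the image of the open set of all $v\in K\otimes\R$ with $|\Nm(v)|<\Nm(C)$, and put
$$B=\{\xi\in\T:\gamma\xi\notin U\text{ for all }\gamma\in\Gamma\}.$$
This set is closed and $\Gamma$-invariant, and it does not contain $0$. It is therefore finite. Let $x_1,\dots,x_s\in K\setminus C$ represent the points of $B\cap(K/C)$. We let $S_0$ consist of the primes above $p$, the primes in $S(x_1),\dots,S(x_s)$, and one prime of $\Sigma$ from each class in $\ker\chi$.

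Let $S$ be finite, with $S_0\subset S\subset\Sigma$. The classes of the primes in $S$ generate $\ker\chi$, so $\OO_S$ has class number $h$. Now let $x\in K$. By the Chinese remainder theorem we can subtract an element of $C\OO_S$ from $x$ so as to have $v_\p(x)\ge v_\p(C)$ for all $\p\in S$. If the image of $x$ lies in $B$, then $x\equiv x_i\pmod C$ for some $i$, and Lemma \ref{onepoint} solves (\ref{euclid}).

Otherwise there are $\gamma\in\Gamma$ and $c\in C$ such that $w=\gamma x-c$ satisfies $|\Nm(w)|<\Nm(C)$. We have $v_\p(w)\ge v_\p(C)$ for all $\p\in S$, and $\gamma$ is a unit of $\OO_S$. Hence $c/\gamma\in C\OO_S$ and
$$\frac{\Nm_S(x-c/\gamma)}{\Nm_S(C)}=\frac{\Nm_S(w)}{\Nm_S(C)}\le\frac{|\Nm(w)|}{\Nm(C)}<1.$$
This proves (b).
\end{proof}

\section{The Large Sieve for a Family of Polynomials}

Condition (ii) of Lemma \ref{ladder} calls for a chain of primes that continues until (iii) can be proved. Prescribing these primes by congruences would enlarge the defining polynomial, and with it the length of the chain that we need. We find them by sieving instead.

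\begin{theorem}[\textbf{The Large Sieve}, {\cite[Theorem 7.14]{IK}}]\label{sieve}
Let $\mathcal A\subset\{1,\dots,T\}$, and let $\mathcal P$ be a set of primes $p\le Q$. If $\mathcal A$ avoids $\omega(p)$ residue classes modulo each $p\in\mathcal P$, then
$$|\mathcal A|\sum_{p\in\mathcal P}\frac{\omega(p)}p\le T+Q^2.$$
\end{theorem}

\begin{coro}\label{roots}
Let $f\in\Z[X]$ be monic of degree $h\ge2$, and let $M\ge1$, $r\ge2$ and $P\ge400h^4$ be integers. For $1\le k\le h-1$ and $2\le j\le r$, let $\mathcal P_{k,j}$ be a set of at least $(2^{j-1}P)^{1/2}$ primes in $(2^{j-1}P,2^jP]$, none of which divides $M$. Then there is an integer $t$ with $1\le t\le4^rP^2$ such that, for every $k$ and $j$, the polynomial $f+Mt$ has a simple root modulo some prime in $\mathcal P_{k,j}$.
\end{coro}

\begin{proof}
Put $T=4^rP^2$, and let $p\in\mathcal P_{k,j}$. At least $p-h$ residues $a$ satisfy $f'(a)\not\equiv0\pmod p$. Each of them is a simple root of $f+Mt$ for one class of $t$ modulo $p$, and each class of $t$ arises at most $h$ times. So $f+Mt$ has a simple root for at least $p/(2h)$ classes of $t$.

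By Theorem \ref{sieve} with $Q=T^{1/2}$, at most $4hT(2^{j-1}P)^{-1/2}$ integers $t\le T$ fail for the pair $(k,j)$. The number that fail for some pair is at most
$$4h^2TP^{-1/2}\sum_{i\ge1}2^{-i/2}<10h^2TP^{-1/2}\le T/2.$$
\end{proof}

\section{Proof of Theorem \ref{main}}

Our grading will be a genus character. It comes from the congruence for norms at a totally ramified prime that Heilbronn \cite{Heilbronn} used to show that certain fields are not norm-Euclidean.

\begin{proof}[Proof of Theorem \ref{main}]
Fix a prime $q\equiv1\pmod{2h}$ and a surjective homomorphism $\psi:(\Z/q\Z)^\times\to\Z/h\Z$. Note that $\psi(-1)=0$. Choose an integer
$$P\ge\max\{q,\ 400h^4,\ (2h+2)^{2h}\}$$
so large that, for every $z\ge P$ and every $k$, the interval $(z,2^{1/h}z]$ contains at least $z^{1/2}$ primes $p$ with $\psi(p)=k$. This is possible by the prime number theorem for progressions. In particular there are primes
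$$P<p_1<\dots<p_{h-1}\le2P\quad\text{with }\psi(p_k)=k.$$

Choose a monic $f\in\Z[X]$ of degree $h$ that is congruent to $X^h+q$ modulo $q^2$, has $h$ distinct roots modulo each $p_k$, and is irreducible modulo every other prime $p\le2P$. Put $M=q\prod_{p\le2P}p$. Implied constants below may depend on all these choices, but not on the large integer $r$ that we choose next.

Put $T=4^rP^2$. We take $r$ large enough that $P^r\ge T^2$. Apply Corollary \ref{roots} to the sets
$$\mathcal P_{k,j}=\{p\text{ prime}: 2^{j-1}P<p\le2^jP,\ \psi(p)=k\},$$
and let $f_t=f+Mt$ be the resulting polynomial. It satisfies the same congruences as $f$, so it is Eisenstein at $q$. Let $\theta$ be a root of $f_t$ and let $K=\Q(\theta)$. Then $K$ has degree $h$, and $q\OO_K=\mathfrak r^h$ for a prime $\mathfrak r$. The primes $p_k$ split completely in $K$, and all the remaining primes $p\le2P$ are inert.

Every $\alpha\in\OO_K$ prime to $\mathfrak r$ is congruent modulo $\mathfrak r$ to a rational integer $a$, and then $\Nm(\alpha)\equiv a^h\pmod q$. Therefore the rule
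$$\chi(\fa)=\psi(\Nm(\fa))\qquad(\fa\text{ prime to }\mathfrak r)$$
defines a homomorphism on $\Cl_K$. It takes the value $k$ at the primes above $p_k$, so it is a grading of order $h$. We have $\theta\OO_K=\mathfrak r\mathfrak b$ with $\Nm(\mathfrak b)=|f_t(0)|/q\equiv\pm1\pmod q$. Hence $\mathfrak r$ is neutral.

Let $\Sigma$ be the set of primes $\p$ such that every prime above $\p\cap\Z$ is neutral. If a prime of degree one above $p\ne q$ is neutral, then $\psi(p)=0$, and so all primes above $p$ are neutral. Thus $\Sigma$ is ample. A prime outside $\Sigma$ lies above some $p_k$ or above a rational prime greater than $2P$. In particular its norm exceeds $P$.

Let $\p_{k,1}$ be a prime above $p_k$. Condition (i) of Lemma \ref{ladder} follows from the ordering of the $p_k$. For $2\le j\le r$, our choice of $t$ and Hensel's lemma give a prime $\p_{k,j}$ whose norm belongs to $\mathcal P_{k,j}$. It has $\chi(\p_{k,j})=k$ and $\Nm(\p_{k,j})<4\,\Nm(\p_{k,j-1})$, so (ii) holds.

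It remains to check (iii). Let $I$ be as in that condition, so that $\Nm(I)>P^r\ge T^2$. Put $p=p_{h-k}$, let $a\in[0,p)$ be a root of $f$ modulo $p$, and let $\fa=(p,\theta-a)$. This is a prime of norm $p$ with $\chi(\fa)=-k$. For each positive integer $u$, the ideal
$$J_u=(\theta-a-pu)\,\fa^{-1}$$
is integral and satisfies
\begin{equation}\label{Ju}
\chi(J_u)=k,\qquad \Nm(J_u)=\frac{|f_t(a+pu)|}{p}\ll T+u^h.
\end{equation}

Let $\fl$ be a prime of $K$ above the rational prime $\ell$. We claim that the integers $u$ with $\fl\mid J_u$ lie in a single class modulo $\ell$, if there are any. If $\fl$ divides both $J_u$ and $J_{u'}$, then $p(u-u')\in\fl\fa$. This gives $\ell\mid u-u'$ when $\ell\ne p$. It does so too when $\fl=\fa$, since $p$ is unramified. Finally, a prime $\fl\ne\fa$ above $p$ divides no $J_u$, because $\theta\not\equiv a\pmod{\fl}$.

Let $w$ be the number of rational primes $\ell$ lying below prime factors of $I$. They all exceed $P$, so $P^w<\Nm(I)$. The requirement that $J_u$ be coprime to $I$ excludes at most $h\le\ell/2$ classes of $u$ modulo each such $\ell$. By inclusion and exclusion, at least
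$$2^{-w}U-(h+1)^w$$
integers $u\in[1,U]$ survive. So $J_u$ is coprime to $I$ for some $u\le2(2h+2)^w$. For this $u$,
$$u^h\le2^hP^{w/2}<2^h\,\Nm(I)^{1/2},$$
and (\ref{Ju}) gives $\Nm(J_u)\ll\Nm(I)^{1/2}$. Since $\Nm(I)>P^r$, we have $\Nm(J_u)<\Nm(I)$ once $r$ is large. This proves (iii).

By Lemma \ref{ladder}, $\chi$ is descending outside $\Sigma$. Take $S_0$ from Theorem \ref{criterion}, and let $m$ be the product of the rational primes below $S_0$. The set $S$ of all primes dividing $m$ satisfies $S_0\subset S\subset\Sigma$. Hence $\OO_K[1/m]$ has class number $h$ and a norm-Euclidean class.

No prime $p\le P$ splits completely in $K$. As $P$ can be taken arbitrarily large, we obtain infinitely many fields.
\end{proof}

\section{Small Primes in Ideal Classes}

For Theorem \ref{quartic} we will pull back a grading from an imaginary quadratic field $F$. We need every prime of norm at most $P$ to be neutral, and every value of the grading to be taken by primes of norm at most $P^2$. We begin with the second requirement. For the following theorem and the history of its proof, see Liu \cite{Liu}.

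\begin{theorem}[\textbf{The Riemann Hypothesis for Hecke $L$-functions}, {\cite[Corollary 1.2]{Liu}}]\label{ERH}
If $\rho$ is a Hecke character of finite order of a number field, then every zero of $L(s,\rho)$ with $0<\Re s<1$ has $\Re s=1/2$.
\end{theorem}

We use it only through the following standard consequence.

\begin{lemm}\label{leastprime}
Given $n$ and $h$, there is a constant $c(n,h)\ge1$ with the following property. Let $\chi$ be a grading of order $h$ on a field $K$ of degree $n$, let $I$ be an ideal, let $k\in\Z/h\Z$, and let
$$z\ge c(n,h)\log^2\bigl(2|d_K|\Nm(I)\bigr).$$
Then there is a prime $\p\nmid I$ with $\chi(\p)=k$ and $z<\Nm(\p)\le2z$.
\end{lemm}

\begin{proof}
Fix a non-zero smooth function $\phi$, compactly supported in $(1,2)$, with $0\le\phi\le1$. Let $\rho$ be a character of $\Cl_K$ that factors through $\chi$. The function $L(s,\rho)$ has $O_n(\log(|d_K|(|\tau|+2)))$ non-trivial zeros with ordinate in $[\tau,\tau+1]$, and the Mellin transform of $\phi$ decays rapidly on vertical lines. The explicit formula \cite[\S\S5.3, 5.5]{IK} and Theorem \ref{ERH} therefore give
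$$\sum_{\fa}\Lambda(\fa)\rho(\fa)\,\phi\Bigl(\frac{\Nm(\fa)}z\Bigr)=\mathbf 1_{\rho=1}\,z\int\phi+O_n\bigl(z^{1/2}\log(2|d_K|)\bigr).$$
Proper prime powers contribute $O_n(z^{1/2})$, and primes dividing $I$ contribute at most $\log\Nm(I)$ in absolute value. By orthogonality,
$$\sum_{\p\nmid I,\ \chi(\p)=k}\log\Nm(\p)\,\phi\Bigl(\frac{\Nm(\p)}z\Bigr)=\frac zh\int\phi+O_n\Bigl(z^{1/2}\log\bigl(2|d_K|\Nm(I)\bigr)\Bigr).$$
This is positive if $c(n,h)$ is large enough.
\end{proof}

Thus $P$ must be a large multiple of $\log|d_F|$. The product of the primes up to $P$ is then a large power of $|d_F|$, so we cannot prescribe their splitting by the Chinese remainder theorem. We use the classical family of Nagell and of Ankeny and Chowla \cite{AC}, together with the differencing method for smooth moduli of Graham and Ringrose \cite{GR}.

\begin{prop}\label{inert}
Fix $h\ge2$ and $A\ge1$. Let $y$ be a sufficiently large prime and put $X=y^{h/2}$. Then there is an imaginary quadratic field $F$ with $|d_F|\le4X^2$ that has a grading of order $h$ and in which every prime $p\le A\log X$ is inert.
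\end{prop}

\begin{proof}
Put $P=A\log X$ and $b=4y^h$. We may assume that $3\le P<y$. Let $\Omega_2$ consist of the odd class modulo $2$. For odd $p\le P$, let $\Omega_p$ be the set of $x$ modulo $p$ for which $x^2-b$ is a quadratic non-residue. The function $\lambda_p(x)=\bigl(\frac{x^2-b}p\bigr)$ has sum $-1$ over a period, so $|\Omega_p|=(p\pm1)/2$. Thus $\delta_p:=|\Omega_p|/p\ge1/3$ for all $p\le P$. We first prove that
\begin{equation}\label{count}
\#\{1\le x\le X: x\bmod p\in\Omega_p\text{ for all }p\le P\}\ge X^{1-o(1)}.
\end{equation}

Put $g_p=\mathbf 1_{\Omega_p}-\delta_p$, and for a squarefree product $m$ of primes $p\le P$ put $g_m=\prod_{p\mid m}g_p$. Expand the product $\prod_{p\le P}(\delta_p+g_p)$. There are $2^{\pi(P)}=X^{o(1)}$ terms, and the constant term is at least $3^{-\pi(P)}=X^{-o(1)}$. So (\ref{count}) will follow if we find $\eta=\eta(A)>0$ such that, uniformly for $m>1$,
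\begin{equation}\label{cancel}
\sum_{x\le X}g_m(x)\ll X^{1-\eta}.
\end{equation}
The function $g_m$ is bounded by $1$ and has period $m$ and mean zero. This settles the case $m\le X^{1/2}$.

Let $m>X^{1/2}$, and note that $m\le4^P\le X^{2A}$. Collect the prime factors of $m$ into groups, closing a group as soon as its product reaches $X^{1/5}$. With $s=\lceil10A\rceil$, and allowing factors equal to $1$, we get
$$m=m_0m_1\cdots m_s,\qquad m_0\ge X^{1/5},\qquad m_0,\dots,m_s\le X^{1/4}.$$
Write $\E$ for an average. Shifting the range of summation gives
$$\sum_{x\le X}g_m(x)=\sum_{x\le X}\ \mathop{\E}_{1\le u_1,\dots,u_s\le m_0}g_m(x+m_1u_1+\dots+m_su_s)+O(sX^{1/2}).$$
Fix $x$. For $i\ge1$, the factor $g_{m_i}$ of the summand is bounded by $1$ and does not depend on $u_i$. We apply the Cauchy--Schwarz inequality $s$ times. The $i$th application removes the factors coming from $g_{m_i}$ and duplicates the variable $u_i$. Since $m_1,\dots,m_s$ are invertible modulo $m_0$, the $2^s$th power of the inner average is at most
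$$\mathop{\E}_{x'\in\Z/m_0\Z}\ \mathop{\E}_{v\in(\Z/m_0\Z)^s}\ \prod_{\epsilon\in\{0,1\}^s}g_{m_0}(x'+\epsilon\cdot v)=\prod_{p\mid m_0}W_p,$$
where $W_p$ is the same average with $p$ in place of $m_0$.

For odd $p$, the function $g_p+\lambda_p/2$ has mean absolute value at most $2/p$. Replacing $g_p$ by $-\lambda_p/2$ therefore changes $W_p$ by $O_s(1/p)$. The polynomial
$$\prod_{\epsilon}\bigl((x'+\epsilon\cdot v)^2-b\bigr)$$
in $x'$ is squarefree modulo $p$ unless $(\epsilon-\epsilon')\cdot v\in\{0,\pm2\sqrt b\}$ for some $\epsilon\ne\epsilon'$. This excludes a proportion $O_s(1/p)$ of the vectors $v$. For the others, Weil's bound \cite[Chapter 11]{IK} shows that the Legendre symbol of the polynomial has mean $O_s(p^{-1/2})$. Hence $|W_p|\le c_sp^{-1/2}$ for a constant $c_s\ge2$, and this also holds trivially for $p=2$. It follows that
$$\prod_{p\mid m_0}|W_p|\le c_s^{\pi(P)}m_0^{-1/2}\le X^{-1/10+o(1)}.$$
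This proves (\ref{cancel}) with $\eta=2^{-s}/20$, and so it proves (\ref{count}).

Discard from the set in (\ref{count}) the multiples of $y$, of which there are at most $X^{1-2/h}$. For each remaining $x$, put $D=x^2-4y^h<0$ and $F=\Q(\sqrt D)$. We have $|d_F|\le4X^2$ and $D\equiv5\pmod8$, and every prime $p\le P$ is inert in $F$. In particular $2$ and $3$ are inert, so the only units of $\OO_F$ are $\pm1$.

The integer $\alpha=(x+\sqrt D)/2$ has norm $y^h$ and is coprime to its conjugate. Thus $\alpha\OO_F=\mathfrak y^h$ for a prime $\mathfrak y$ of norm $y$. If the class of $\mathfrak y$ has order less than $h$, then $\alpha=\pm\beta^\ell$ for some prime $\ell\mid h$ and some $\beta\in\OO_F$ of norm $y^{h/\ell}$. In that case $x$ is determined by $\ell$ and the trace of $\beta$, and this trace is at most $2X^{1/2}$ in absolute value. So only $O_h(X^{1/2})$ values of $x$ are affected. By (\ref{count}), some $x$ gives a class of order exactly $h$. The finite abelian group $\Cl_F$ then has a cyclic quotient of order $h$.
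\end{proof}

\section{Proof of Theorem \ref{quartic}}

\begin{proof}[Proof of Theorem \ref{quartic}]
Write $n=2e$ with $e\ge2$. Implied constants depend only on $n$ and $h$. Put $A=3\,(8^hc(2,h))^{1/2}$. For large $X$ as in Proposition \ref{inert}, let $F$ be the field given there and let $\chi_F$ be its grading. Put
$$P=A\log X,\qquad z=9\,c(2,h)\log^2X,$$
so that $P^2=8^hz$. Since $\log(2|d_F|)\le3\log X$, Lemma \ref{leastprime} gives primes $\q_{k,j}$ of $F$, for $1\le k\le h-1$ and $1\le j\le3$, such that
\begin{equation}\label{blocks}
\chi_F(\q_{k,j})=k,\qquad 2^{3k+j-4}z<\Nm(\q_{k,j})\le2^{3k+j-3}z.
\end{equation}
These primes are distinct, and their norms are less than $P^2$.

Choose a monic polynomial $g$ of degree $e$ over $\OO_F$ that is Eisenstein at each $\q_{k,j}$ and irreducible modulo every other prime of norm at most $P^2$. These conditions depend only on the coefficients modulo $Q=\prod_{p\le P^2}p^2$. We can therefore take each coefficient of the form $a+a'(d_F+\sqrt{d_F})/2$ with $0\le a,a'<Q$. Let $K$ be obtained from $F$ by adjoining a root of $g$. Then $K$ has degree $n$, and
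\begin{equation}\label{disc}
\log|d_K|\le e\log|d_F|+\log\Nm(\operatorname{disc}g)\ll\log X+\log Q\ll z.
\end{equation}

Put $\chi=\chi_F\circ\Nm_{K/F}$. The prime $\q_{k,j}$ is totally ramified in $K$. The prime $\p_{k,j}$ above it has the same norm and satisfies $\chi(\p_{k,j})=k$. So $\chi$ is a grading of order $h$ on $K$.

Let $\Sigma$ be the set of primes of $K$ lying above neutral primes of $F$. These primes are neutral. If $\p$ has degree one, then $\chi(\p)=\chi_F(\p\cap\OO_F)$, so $\Sigma$ is ample. The conjugate of a neutral prime of $F$ is neutral, and so $\Sigma$ consists of all the primes above some set of rational primes.

Suppose that $\p\notin\Sigma$, and let $\q=\p\cap\OO_F$. Inert primes of $F$ are principal, so $\Nm(\q)>P$. If $\q$ is none of the $\q_{k,j}$, then either $\Nm(\q)>P^2$, or $\q$ is inert in $K$ and $\Nm(\p)=\Nm(\q)^e>P^2$. Thus every prime outside $\Sigma$ has norm greater than $P$, and those of norm at most $P^2$ are exactly the $\p_{k,j}$. Conditions (i) and (ii) of Lemma \ref{ladder}, with $r=3$, now follow from (\ref{blocks}) as soon as $P\ge4$.

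If $I$ is divisible by $\p_{k,1}\p_{k,2}\p_{k,3}$, then $\Nm(I)>z^3$. By Lemma \ref{leastprime} and (\ref{disc}), there is a prime $J\nmid I$ with $\chi(J)=k$ and
$$\Nm(J)\ll\bigl(z+\log\Nm(I)\bigr)^2\ll\Nm(I)^{2/3}.$$
For large $X$ this gives $\Nm(J)<\Nm(I)$, which is condition (iii).

Hence $\chi$ is descending outside $\Sigma$. Let $m$ be the product of the rational primes below the set $S_0$ of Theorem \ref{criterion}. All primes dividing $m$ lie in $\Sigma$, so $\OO_K[1/m]$ has class number $h$ and a norm-Euclidean class. No prime $p\le P$ splits completely in $K$, so letting $X\to\infty$ gives infinitely many fields.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} N. C. Ankeny and S. Chowla, \emph{On the divisibility of the class number of quadratic fields}, Pacific J. Math. \textbf{5} (1955), 321--324.

\bibitem{Berend} D. Berend, \emph{Multi-invariant sets on tori}, Trans. Amer. Math. Soc. \textbf{280} (1983), 509--532.

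\bibitem{Cerri} J.-P. Cerri, \emph{Inhomogeneous and Euclidean spectra of number fields with unit rank strictly greater than 1}, J. Reine Angew. Math. \textbf{592} (2006), 49--62.

\bibitem{GR} S. W. Graham and C. J. Ringrose, \emph{Lower bounds for least quadratic non-residues}, in: Analytic Number Theory, Progr. Math. \textbf{85}, Birkh\"auser, 1990, 269--309.

\bibitem{Graves} H. Graves, \emph{Growth results and Euclidean ideals}, J. Number Theory \textbf{133} (2013), 2756--2769.

\bibitem{Heilbronn} H. Heilbronn, \emph{On Euclid's algorithm in cyclic fields}, Canad. J. Math. \textbf{3} (1951), 257--268.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{Lenstra} H. W. Lenstra, Jr., \emph{Euclidean ideal classes}, Ast\'erisque \textbf{61} (1979), 121--131.

\bibitem{Lezowski} P. Lezowski, \emph{Examples of norm-Euclidean ideal classes}, Int. J. Number Theory \textbf{8} (2012), 1315--1333.

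\bibitem{vdL} F. J. van der Linden, \emph{Euclidean Rings with Two Infinite Primes}, thesis, Universiteit van Amsterdam, 1984; CWI Tract \textbf{15}.

\bibitem{Liu} B. Liu, \emph{Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications}, preprint, 2026, arXiv:2612.28560.

\bibitem{McGown} K. J. McGown, \emph{On the $S$-Euclidean minimum of an ideal class}, Acta Arith. \textbf{171} (2015); arXiv:1304.1815.

\bibitem{OMeara} O. T. O'Meara, \emph{On the finite generation of linear groups over Hasse domains}, J. Reine Angew. Math. \textbf{217} (1965), 79--108.

\end{thebibliography}

\end{document}
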